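\documentclass[10pt,journal,letterpaper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Nt}{N_{\mathrm{t}}}
\newcommand{\Nr}{N_{\mathrm{r}}}
\newcommand{\Pt}{P_{\mathrm{t}}}
\newcommand{\mb}{\mathbf}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cinf}{\overline{C}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of the Infinite SNR Capacity Bounds for
One-Bit Quantized MIMO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver with one-bit analog-to-digital converters (ADCs) learns only
which orthant contains the received signal, so its capacity is finite even
without noise. For the multiple-input multiple-output (MIMO) channel known
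at both ends, Mo and Heath placed this capacity between $\log_2 K$ and
$\log_2(K+1)$, where $K$ is an explicit sum of binomial coefficients. In
this paper, we give a short, self-contained proof of their theorem. It
rests on one observation: every output that a nonzero input can produce is
also produced with certainty by some input. The upper bound is then an
instance of the data processing inequality, with no optimization over input
distributions. The same observation and a dimension count give the value of
$K$, with no induction. As a by-product, we obtain the capacity in closed
form.
\end{abstract}

\section{Introduction}

The power drawn by an ADC rises quickly with its resolution and sampling
rate. This makes one-bit ADCs attractive in wideband receivers with many
antennas, and raises the question of how much information survives the
quantizer. The real scalar channel was solved in \cite{Singh}, and the MIMO
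channel at low signal-to-noise ratio (SNR) was studied in \cite{Mezghani}.
At the opposite extreme, Mo and Heath \cite[Proposition~3]{MoHeath} showed
that the infinite SNR capacity is essentially the logarithm of the number
of regions into which the ADC thresholds cut the input space. This
viewpoint was later carried over to receivers with analog combining
\cite{Khalili,Bernardo}.

The proof in \cite{MoHeath} has two parts. The number of regions is quoted
from the literature. The upper bound must then deal with inputs that lie on
a threshold, whose outputs are random. For one transmit antenna,
\cite{MoHeath} classifies the inputs, writes out the transition matrix,
expresses the mutual information in terms of the class probabilities, and
discards the nonzero threshold inputs by the sign of a partial derivative.
For several transmit antennas, where a nonzero input can lie on many
thresholds at once, the argument is only said to be similar. We do not know
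of a later proof of this upper bound.

The region count goes back to Schl\"afli \cite{Schlafli}; see also
\cite{Wendel,Cover}. Its usual proof deletes one hyperplane, studies the
arrangement induced inside it, and solves a recurrence in two parameters. A
recent proof deforms the arrangement instead \cite{KT}. The approach
closest to ours uses subcubes of the binary cube. It has its roots in
Lawrence's lopsided sets \cite{Lawrence} and was applied to counting
regions by Moran \cite{Moran} and by Moran and Rashtchian \cite{MR}. It
combines two geometric lemmas with the two inequalities of the sandwich
theorem, which \cite{MR} proves by linear algebra. Our
Lemma~\ref{lem:cubes} is one of these inequalities, the reverse Sauer
inequality \cite{BR}. That lemma, its linear-algebraic method of proof, and
the idea of counting regions by subcubes all belong to this earlier work.

This paper contributes the following.
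\begin{itemize}
\item We prove the upper bound for all numbers of antennas in one step, by
routing the channel through a variable with at most $K+1$ values. This
replaces the classification of inputs, the transition matrix and the
optimization.
\item We obtain the region count from the geometric fact that the upper
bound already needs (Lemma~\ref{lem:ties}), together with
Lemma~\ref{lem:cubes}. No counting theorem is quoted, and no other
arrangement is considered.
\item We find the exact capacity, which in \cite{MoHeath} is computed
numerically for one transmit antenna and bounded in general.
\end{itemize}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} contains
the whole proof. Section~\ref{sec:exact} derives the closed form, and
Section~\ref{sec:conclusion} concludes. The appendix shows why the
statement has to be read as in Section~\ref{sec:model}.

\emph{Notation}: Vectors and matrices are in bold, $\mb{a}^T$ is a
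transpose, and $|\cS|$ is the size of a set. Entropy, mutual information
and relative entropy are written $\cH$, $I$ and $D$, and are measured in
bits. We set $\sgn 0=0$.

\section{System Model}\label{sec:model}

A transmitter with $\Nt$ antennas reaches a receiver with $\Nr$ antennas
through a matrix $\mb{H}\in\mathbb{C}^{\Nr\times\Nt}$ known to both. Each
receive antenna has one ADC for the real part of its signal and one for the
imaginary part. We work in real coordinates, with $N=2\Nr$, $d=2\Nt$ and
\begin{equation}
\widehat{\mb{H}}=
\begin{bmatrix}
\mathrm{Re}\,\mb{H} & -\mathrm{Im}\,\mb{H}\\
\mathrm{Im}\,\mb{H} & \mathrm{Re}\,\mb{H}
\end{bmatrix}
=[\mb{a}_1,\dots,\mb{a}_N]^T\in\mathbb{R}^{N\times d}.
\end{equation}
An input $\mb{x}\in\mathbb{R}^d$ gives the output
$\mb{r}=\sgn(\widehat{\mb{H}}\mb{x}+\mb{n})\in\{\pm1\}^N$, where the noise
$\mb{n}$ has independent zero-mean Gaussian entries of equal variance.

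The infinite SNR channel of \cite[Section~IV]{MoHeath} is obtained by
letting the noise vanish for each fixed $\mb{x}$. The $i$th ADC then
reports the sign of $\mb{a}_i^T\mb{x}$, unless $\mb{a}_i^T\mb{x}=0$. In
that case we say that it is \emph{tied}, and it reports an independent fair
sign. The transition law is therefore
\begin{equation}\label{eq:law}
W(\mb{s}|\mb{x})=\prod_{i=1}^N\frac{1+s_i\sgn(\mb{a}_i^T\mb{x})}{2},
\qquad \mb{s}\in\{\pm1\}^N.
\end{equation}
Its capacity $\Cinf$ is the supremum of $I(\mb{x};\mb{r})$ subject to
$\mathbb{E}\|\mb{x}\|^2\le\Pt$, where $\Pt>0$.

\begin{definition}\label{def:gp}
The channel is \emph{in general position} if any $d$ or fewer of the rows
$\mb{a}_1,\dots,\mb{a}_N$ are linearly independent.
\end{definition}

This is the condition under which the proof in \cite{MoHeath} counts the
regions, and we assume it in Sections~\ref{sec:main} and~\ref{sec:exact}.

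\section{MIMO Channel Capacity at Infinite SNR with One-Bit Quantization}
\label{sec:main}

The outputs that the transmitter can force form the set
\begin{equation}
\cS=\bigl\{\mb{s}\in\{\pm1\}^N:\ \exists\,\mb{x}\ \text{with}\
s_i\mb{a}_i^T\mb{x}>0\ \text{for all } i\bigr\}.
\end{equation}

\subsection{Ties and Subcubes}

The first lemma says that a nonzero input produces an output in $\cS$,
however its ties are broken.

\begin{lemma}\label{lem:ties}
Let $\mb{x}\ne\mb{0}$ and $\mb{s}\in\{\pm1\}^N$. If
$s_i\mb{a}_i^T\mb{x}\ge0$ for all $i$, then $\mb{s}\in\cS$.
\end{lemma}

\begin{IEEEproof}
Any $d$ rows span $\mathbb{R}^d$, so fewer than $d$ rows are orthogonal to
$\mb{x}$. These rows are independent, so some $\mb{v}$ satisfies
$\mb{a}_i^T\mb{v}=s_i$ for each of them. For small $\varepsilon>0$, we have
$s_i\mb{a}_i^T(\mb{x}+\varepsilon\mb{v})>0$ for all $i$.
\end{IEEEproof}

A \emph{subcube} of $\{\pm1\}^m$ is obtained by fixing the values of some
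coordinates and leaving the others free.

\begin{lemma}\label{lem:cubes}
If $\cT\subseteq\{\pm1\}^m$ contains $L$ subcubes, no two with the same set
of fixed coordinates, then $|\cT|\ge L$.
\end{lemma}

\begin{IEEEproof}
The subcube given by $s_i=\sigma_i$ for $i\in J$ has the indicator function
\begin{equation*}
\prod_{i\in J}\frac{1+\sigma_is_i}{2}
=\pm2^{-|J|}\prod_{i\in J}s_i+\text{terms of lower degree}.
\end{equation*}
Distinct multilinear monomials are orthogonal on $\{\pm1\}^m$, and the $L$
indicators have distinct leading monomials. Hence the indicators are
linearly independent. They all lie in the $|\cT|$-dimensional space of real
functions that vanish outside $\cT$.
\end{IEEEproof}

\subsection{Capacity Bounds}

\begin{proposition}[Mo and Heath {\cite[Proposition~3]{MoHeath}}]
\label{prop:main}
Let the channel be in general position, and put
\begin{equation}
K=2\sum_{k=0}^{2\Nt-1}\binom{2\Nr-1}{k}.
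\end{equation}
If $\Nt<\Nr$, then
\begin{equation}\label{eq:bounds}
\log_2K\le\Cinf\le\log_2(K+1).
\end{equation}
If $\Nt\ge\Nr$, then $\Cinf=2\Nr$.
\end{proposition}

\begin{IEEEproof}
\emph{Lower bound.} For each $\mb{s}\in\cS$, take an input
$\mb{x}_{\mb{s}}$ that forces $\mb{s}$, scaled to have power $\Pt$. Using
these inputs equally often gives $I(\mb{x};\mb{r})=\log_2|\cS|$.

\emph{Upper bound.} For any input distribution, define
\begin{equation}
\mb{u}=\begin{cases}
\mb{r}, & \mb{x}\ne\mb{0},\\
\mb{0}, & \mb{x}=\mb{0}.
\end{cases}
\end{equation}
By Lemma~\ref{lem:ties}, $\mb{u}\in\cS\cup\{\mb{0}\}$. Given $\mb{x}$ and
$\mb{u}$, the output equals $\mb{u}$ if $\mb{u}\ne\mb{0}$ and is uniform if
$\mb{u}=\mb{0}$. Thus $\mb{x}\to\mb{u}\to\mb{r}$ is a Markov chain, and
\begin{equation}
I(\mb{x};\mb{r})\le I(\mb{u};\mb{r})\le\cH(\mb{u})\le\log_2(|\cS|+1).
\end{equation}

\emph{The size of $\cS$.} Let
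$\cT=\{\mb{s}\in\{\pm1\}^{N-1}:(\mb{s},1)\in\cS\}$. Since $\cS=-\cS$, we
have $|\cS|=2|\cT|$. Each set $Z\subseteq\{1,\dots,N-1\}$ gives a subcube
of $\{\pm1\}^{N-1}$, as follows.
\begin{enumerate}
\item If $|Z|<d$, general position gives an $\mb{x}$ with
$\mb{a}_N^T\mb{x}=1$ and $\mb{a}_i^T\mb{x}=0$ for $i\in Z$. Leave the
coordinates in $Z$ free, and fix the others so that
$s_i\mb{a}_i^T\mb{x}\ge0$. By Lemma~\ref{lem:ties}, this subcube lies
inside $\cT$.
\item If $|Z|\ge d$, we can write $\mb{a}_N=\sum_{i\in Z}c_i\mb{a}_i$. Fix
the coordinates in $Z$ so that $c_is_i\le0$, and leave the others free. Any
$\mb{x}$ with $s_i\mb{a}_i^T\mb{x}>0$ for all $i\in Z$ has
$\mb{a}_N^T\mb{x}\le0$, so this subcube lies outside $\cT$.
\end{enumerate}
There are $K/2$ sets of the first kind and $2^{N-1}-K/2$ of the second.
Lemma~\ref{lem:cubes}, applied to $\cT$ and to its complement, gives
\begin{equation}
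|\cT|\ge K/2,\qquad 2^{N-1}-|\cT|\ge2^{N-1}-K/2.
\end{equation}
Hence $|\cS|=K$, which proves \eqref{eq:bounds} for all $\Nt$ and $\Nr$.

If $\Nt\ge\Nr$, then $K=2^N$, and the lower bound meets the trivial bound
$I(\mb{x};\mb{r})\le\cH(\mb{r})\le N=2\Nr$.
\end{IEEEproof}

For $\Nt=1$ we have $K=4\Nr$. The single-input bounds of
\cite[Proposition~2]{MoHeath} are therefore a special case, and need no
separate argument.

\section{Exact Capacity at Infinite SNR with One-Bit Quantization}
\label{sec:exact}

Lemma~\ref{lem:ties} also locates the capacity within \eqref{eq:bounds}.
The method is the standard one of finding an output law that equalizes the
divergences \cite[Theorem~4.5.1]{Gallager}.

\begin{corollary}\label{cor:exact}
Let $\Nt<\Nr$, $M=4^{\Nr}$ and $\beta=M^{-M/(M-K)}$. Then
\begin{equation}
\Cinf=\log_2\Gamma,\qquad\text{where }\Gamma=K+(M-K)\beta.
\end{equation}
\end{corollary}

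\begin{IEEEproof}
Let $q$ be the probability distribution equal to $1/\Gamma$ on $\cS$ and to
$\beta/\Gamma$ elsewhere. For $\mb{x}\ne\mb{0}$, Lemma~\ref{lem:ties} gives
\begin{equation*}
D\bigl(W(\cdot|\mb{x})\,\|\,q\bigr)
=\log_2\Gamma-\cH\bigl(W(\cdot|\mb{x})\bigr)\le\log_2\Gamma,
\end{equation*}
with equality at each $\mb{x}_{\mb{s}}$. For the zero input,
\begin{equation*}
D\bigl(W(\cdot|\mb{0})\,\|\,q\bigr)
=\log_2\frac{\Gamma}{M}-\frac{M-K}{M}\log_2\beta=\log_2\Gamma.
\end{equation*}
Writing $p_{\mb{r}}$ for the output law, we obtain
\begin{equation*}
I(\mb{x};\mb{r})
=\mathbb{E}\,D\bigl(W(\cdot|\mb{x})\,\|\,q\bigr)-D(p_{\mb{r}}\|q)
\le\log_2\Gamma.
\end{equation*}
Now send $\mb{0}$ with probability $M\beta/\Gamma$ and each
$\mb{x}_{\mb{s}}$ with probability $(1-\beta)/\Gamma$. These probabilities
are positive and sum to one. They give $p_{\mb{r}}=q$, so equality holds.
\end{IEEEproof}

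For example, $\Nt=1$ and $\Nr=2$ give $K=8$ and $\Gamma=8+2^{-5}$, so
$\Cinf\approx3.0056$ bits. For $\Nt=2$ and $\Nr=3$, we get $K=52$ and
$\Gamma=52+12\cdot2^{-32}$, so the zero input is of almost no use.

\section{Conclusion}\label{sec:conclusion}

We proved the infinite SNR capacity bounds of Mo and Heath from two short
lemmas and the data processing inequality. Only the zero input can produce
an output that the transmitter cannot force, and this accounts for the
``$+1$'' in the upper bound. The ties of the nonzero inputs add nothing to
the capacity, but they supply the subcubes that count the outputs.

Two questions lie outside this argument. One is the exact capacity without
general position, where Lemma~\ref{lem:ties} can fail. The other is the
limit of the noisy capacity as the power grows, which can exceed $\Cinf$,
as the appendix shows.

\appendices
\section{Scope of the Capacity Bounds}

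The wording of \cite[Proposition~3]{MoHeath} could be given two broader
readings than the one used in its proof and here. Both are false.

\subsection{General Position of the Complex Matrix}

It is not enough to impose general position on the complex rows of
$\mb{H}$. The matrix $\mb{H}=[1,1,1]^T$ satisfies that condition, and has
$K=12$. However, \eqref{eq:law} then depends on $\mb{x}$ only through
$(\sgn x_1,\sgn x_2)$, which takes nine values. Hence
$\Cinf\le\log_29<\log_2K$.

\subsection{The Limit of the Noisy Capacity}

The upper bound does not hold for the limit, as $\Pt\to\infty$, of the
capacity with unit-variance noise. Take $\Nt=1$, $\Nr=128$ and the real
channel coefficients $h_i=t^i$. Let $x_1=t^{-k-1/2}$ with $k$ uniform on
$\{1,\dots,128\}$, and let $x_2$ be an independent copy of $x_1$.

As $t\to\infty$, the in-phase outputs tend in law to independent fair signs
for $i\le k$ and to $+1$ for $i>k$. In this limit, let $\ell$ be the last
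index at which the in-phase output is $-1$, or $0$ if there is none. Then
$k-\ell$ is a nonnegative integer with $\Pr[k-\ell\ge j]\le2^{-j}$, so its
mean is at most one. Its entropy is therefore at most two bits, the entropy
of the geometric law with mean one. The in-phase outputs thus carry at
least $7-2=5$ bits about $k$. The quadrature branch is an independent copy,
so the total is at least $10$ bits, which exceeds
$\log_2(K+1)=\log_2513$.

On finite alphabets, mutual information is continuous in the transition
law. The strict inequality therefore holds for some finite $t$, and at
finite power. It persists when the phases of the $h_i$ are perturbed
slightly so as to be distinct modulo $\pi/2$, which puts the channel in
general position.

\end{document}
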